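# A short construction of the initial phase for the wave parametrix with $L^2$ curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The proof of the bounded $L^2$ curvature theorem needs a phase $u(x,\omega)$ on the initial slice whose level surfaces have bounded null expansion and which is sufficiently regular in $x$ and $\omega$. Szeftel constructed one from a nonlinear parabolic equation. We give a short independent proof of his theorem. Our phase is a series whose terms solve linear equations, each by a Neumann series. Several of the estimates come out stronger.

## 1. Introduction

### The theorem

As in [1, §2.1], let $g$ be a smooth metric and $k$ a smooth symmetric 2-tensor on $\mathbb R^3$ with
$$
\tfrac12\delta\le g\le2\delta,\qquad (g,k)=(\delta,0)\ \text{ for }|x|\ge2,\qquad 
\|\mathrm{Ric}\|_{L^2}+\|k\|_{L^2}+\|\nabla k\|_{L^2}\le\varepsilon. \tag{1.1}
$$
Smoothness is only qualitative, as in [1, Remark 4.1]. Put
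$$
\mathcal C=(\mathrm{Scal}-|k|^2,\ \operatorname{div}k),\qquad D=\|\nabla\mathcal C\|_{L^2}.
$$
For maximal data the vacuum constraints say $\mathcal C=0$. In [1] they hold except in an annulus where smooth data are glued to flat data. The gluing error is treated there as negligible and is omitted from the computations. We read this as $D\lesssim\varepsilon$. Our theorem makes no assumption on $D$ and displays the one place where it enters. Section 8 shows that some such control of the gluing error is necessary.

For a function $u(x,\omega)$ on $\mathbb R^3\times\mathbb S^2$, set $a=|\nabla u|^{-1}$ and $N=a\nabla u$. The level surfaces $P_u$, or *leaves*, have connection $\bar\nabla$, Laplacian $\bar\Delta$, Gauss curvature $K$, and second fundamental form $\theta$, extended by $\theta(N,\cdot)=0$. In a mixed norm $L^p_uH^s$ or $L^p_uL^q$ the inner norm is taken on $P_u$, with
$$\|F\|_{H^s(P_u)}=\|(1-\bar\Delta)^{s/2}F\|_{L^2(P_u)}.$$
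The norms in [1] are instead defined by the projections $P_l=\phi(-4^{-l}\bar\Delta)$ of [5], where $|\phi(t)|\lesssim\min(t,t^{-1})$. For $|s|<2$ they are bounded by ours, by the spectral theorem.

**Theorem.** *Assume (1.1), with $\varepsilon$ below an absolute constant. There is a function $u$, smooth in $x$ and $C^5$ in $\omega$, with $u-x\cdot\omega\to0$ as $|x|\to\infty$, for which the following hold uniformly in $\omega$. First,*
$$
\|\operatorname{tr}\theta-k_{NN}\|_{L^\infty}\lesssim\varepsilon+D. \tag{1.2}
$$
*Second, each of the following norms is $\lesssim\varepsilon$:*
$$
\begin{gathered}
\|a-1\|_{L^\infty},\quad \|a-1\|_{L^\infty_uL^2},\quad \|\nabla a\|_{L^\infty_uL^2},\quad \|\nabla a\|_{L^\infty_uL^4},\\
\|\nabla^2a\|_{L^2},\quad \|\nabla_N^2a\|_{L^2},\quad \|\nabla\theta\|_{L^2},\quad \|K\|_{L^2};
\end{gathered}\tag{1.3}
$$
$$
\begin{gathered}
\|\partial_\omega a\|_{L^\infty},\quad \|\nabla\partial_\omega a\|_{L^\infty_uL^2},\quad \|\bar\nabla^2\partial_\omega a\|_{L^2},\\
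\|\nabla_N\partial_\omega a\|_{L^2_uH^{1/2}},\quad \|\nabla_N^2\partial_\omega a\|_{L^2_uH^{-1}},\quad \|\nabla\partial_\omega\theta\|_{L^2};
\end{gathered}\tag{1.4}
$$
$$
\|\partial^2_\omega a\|_{L^\infty},\quad \|\partial^2_\omega a\|_{L^2_uH^{3/2}},\quad \|\partial^2_\omega a\|_{L^\infty_uH^{1/2}},\quad \|\nabla\partial^2_\omega a\|_{L^2},\quad \|\nabla\partial^2_\omega\theta\|_{L^2}. \tag{1.5}
$$
*Third,*
$$
|\partial_\omega N|+|\partial_\omega^2N|\lesssim1,\qquad |\partial_\omega^nu|\lesssim1+|x|\quad(n\le5). \tag{1.6}
$$

### Previous work and what is new

This contains the three main results of Szeftel's paper [1], Theorems 2.4–2.6. They are a step in the proof of the bounded $L^2$ curvature theorem of Klainerman, Rodnianski and Szeftel [3], which [1] quotes as its Theorem 1.1.

The only earlier proof I know is that of [1], surveyed in [4]. It solves $\operatorname{tr}\theta-k_{NN}=1-a$, using a Nash–Moser theorem from a separate paper, a bootstrap argument and higher-order a priori estimates. Further regularity comes from geometric Littlewood–Paley theory on the rough leaves, with a series of commutator, product and parabolic estimates.

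The proof below needs none of these and uses no result of [1]. It also improves the following conclusions.

| Quantity | In [1] | Here |
|---|---|---|
| $\nabla_N^2a$ and $\nabla_N\partial_\omega^2a$ | $L^2_uH^{-1/2}$ | $L^2$ |
| $\nabla_N\partial_\omega a$ | $L^\infty_uH^{-1/2}$ | $L^\infty_uL^2$ |
| $\nabla_N^2\partial_\omega a$ | $L^2_uH^{-3/2}$ | $L^2_uH^{-1}$ |
| locally bounded $\omega$-derivatives of $u$ | three | five |

Our phase is a different function from Szeftel's. It does not solve his equation, and it is asymptotic to $x\cdot\omega$ without being equal to it near infinity. Neither property is part of the statement of his theorems.

### The idea

We only need $\operatorname{tr}\theta-k_{NN}$ to be bounded, so we do not prescribe it. At frequency $\lambda$, the constraints make its principal source term a *double tangential divergence*. We cancel that term by inverting $\bar\Delta-\mu^2$ on the leaves built from lower frequencies. In the flat model this is the bounded multiplier $\xi'_\alpha\xi'_\beta/(|\xi'|^2+\mu^2)$, where $\xi'$ is the tangential frequency. The errors caused by $\mu^2$ are summable in $L^\infty$ if $\mu$ is a power of $\lambda$ below $\lambda^{3/4}$. An $\omega$-derivative costs only $\lambda/(|\xi'|+\mu)$. We take $\mu=\lambda^{5/7}$.

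Using the constraints to trade normal derivatives for tangential ones is an idea from [1]. The telescoping argument is Meyer's [6]. Frequency truncation of coefficients is standard in rough parametrix constructions [7]. Frequency envelopes and the recursion over frequencies follow Tao's gauge construction for wave maps [8]. Global harmonic coordinates are classical; see [9].

Besides elementary elliptic theory, interpolation, and the Sobolev and Bernstein inequalities, we use two standard facts on $\mathbb R^3$ [10]. The first is the trace theorem $H^s(\mathbb R^3)\to H^{s-1/2}(\mathbb R^2)$ for $s>1/2$. The second is the product rule
$$
H^s\cdot H^t\subset H^r\qquad\text{if }0\le r\le\min(s,t)\text{ and }r<s+t-\tfrac32. \tag{1.7}
$$
We write $\Omega$ for any of the three rotation fields on $\mathbb S^2$, acting at fixed $x$, and $\Omega^n$ for any product of $n$ of them. It suffices to prove the theorem with $\Omega$ in place of $\partial_\omega$.

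## 2. Coordinates

**Lemma 1.** *There is a diffeomorphism $y$ of $\mathbb R^3$, with $y-x\to0$ at infinity and $|y|\lesssim1+|x|$, such that in the coordinates $y$ the components of $g-\delta$ and $k$ lie in $H^\infty=\bigcap_m H^m$, and*
$$\|g-\delta\|_{H^2}+\|k\|_{H^1}\lesssim\varepsilon,\qquad\|\mathcal C\|_{H^1}\lesssim\varepsilon+D.$$

*Proof.* The functions $\Delta_gx^\alpha$ have compact support. The Lax–Milgram lemma therefore gives smooth $g$-harmonic functions $y^\alpha$ with $y-x\in\dot H^1\subset L^6$. For $|x|>2$ they are Euclidean harmonic, so $\partial^m(y-x)=O(|x|^{-1-m})$. Put $T=\nabla^2y$ and $m_0=\|\nabla y\|_\infty<\infty$.

Sobolev's inequality for $|T|$ gives $\|T\|_6\lesssim\|\nabla T\|_2$. For $|x|>2$ the components of $T$ are harmonic, and their Kelvin transforms are $O(|x|^2)$ at the origin. Interior estimates for harmonic functions give $|T|\lesssim|x|^{-3}\|T\|_6$ for $|x|\ge3$. Hence also $\|T\|_2\lesssim\|\nabla T\|_2$.

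Since $\Delta_gy=0$, both the curl and the divergence of $T$ have the form $\mathrm{Rm}*\nabla y$. In dimension three, $|\mathrm{Rm}|\lesssim|\mathrm{Ric}|$. Integration by parts gives
$$
\|\nabla T\|_2^2\lesssim\|\operatorname{curl}T\|_2^2+\|\operatorname{div}T\|_2^2+\int|\mathrm{Rm}||T|^2
\lesssim\varepsilon^2m_0^2+\varepsilon\|\nabla T\|_2^2 .
$$
Thus $\|T\|_2+\|T\|_6+\|\nabla T\|_2\lesssim\varepsilon m_0$.

The matrix $G^{\alpha\beta}=g(\nabla y^\alpha,\nabla y^\beta)$ tends to $\delta$ at infinity, and $|\nabla G|\lesssim m_0|T|$. Hence
$$\|G-\delta\|_\infty\lesssim\|\nabla G\|_2+\|\nabla G\|_6\lesssim\varepsilon m_0^2 .$$
Taking the trace gives $m_0^2\le3+C\varepsilon m_0^2$. So $m_0\lesssim1$ and $|G-\delta|\lesssim\varepsilon$. Thus $y$ is a proper local diffeomorphism of $\mathbb R^3$, and hence a diffeomorphism.

Integrating the exterior bound on $T$ from infinity gives $|G-\delta|\lesssim\varepsilon|x|^{-2}$ and $|y-x|\lesssim\varepsilon|x|^{-1}$ for $|x|\ge3$. In particular $\|G-\delta\|_2\lesssim\varepsilon$ and $|y|\lesssim 1+|x|$. In the new coordinates $g^{-1}=G$, the Christoffel symbols are $\Gamma=-T$, and $\partial\Gamma=-\nabla T+\Gamma*\Gamma$. This bounds $g-\delta$ in $H^2$. The bounds for $k$ and $\mathcal C$ follow from $\|\Gamma\|_3\lesssim\varepsilon$ and Sobolev's inequality. ∎

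From now on $x$ denotes these coordinates, and $U=(\partial g,k)$.

## 3. An algebraic identity

Consider triples $z=(G,p,\omega)$, with $G$ a symmetric matrix and $|G-\delta|+|p-\omega|\le1/10$. Writing $G^{\alpha\beta}$ for the inverse of $G$, define
$$
a=(G^{\alpha\beta}p_\alpha p_\beta)^{-1/2},\qquad N^\alpha=aG^{\alpha\beta}p_\beta,\qquad\gamma^{\alpha\beta}=G^{\alpha\beta}-N^\alpha N^\beta,
$$
$$
X_\alpha=X_\alpha^\sigma\partial_\sigma=\partial_\alpha-\frac{p_\alpha}{p\cdot\omega}\,\omega\cdot\partial .
$$
Since $\gamma^{\alpha\beta}p_\beta=0$, we have $\gamma^{\alpha\beta}X_\beta=\gamma^{\alpha\beta}\partial_\beta$. The letter $b$ stands for a smooth, possibly matrix-valued, function of $z$, which may change at each occurrence.

If $z=(g,du,\omega)$, the fields $X_\alpha$ span the tangent planes of the leaves, and $\theta$ is $a$ times the tangential part of $\nabla^2u$. Therefore
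$$
\theta=b\cdot X^\sigma_\alpha X^\tau_\beta\,\partial_\sigma\partial_\tau u+b\cdot U,\qquad 
X_\alpha a=b\cdot X_\alpha^\sigma\,\partial_\sigma\partial u+b\cdot U, \tag{3.1}
$$
$$
H:=\operatorname{tr}\theta-k_{NN}=a\gamma^{\alpha\beta}\partial_\alpha\partial_\beta u+\ell U,\qquad 
\mathcal C=A\,\partial U+b(g)\cdot U\cdot U. \tag{3.2}
$$
Here the linear maps $\ell=\ell(z)$ and $A=A(G)$ act on $W=(\partial h,\kappa)$, for symmetric tensors $h$ and $\kappa$, by
$$
\ell W=\gamma^{\alpha\beta}N^\sigma\big(\tfrac12\partial_\sigma h_{\alpha\beta}-\partial_\alpha h_{\beta\sigma}\big)-\kappa_{NN},\qquad A\,\partial W=(r,s),
$$
$$
r=(G^{\alpha\sigma}G^{\beta\tau}-G^{\alpha\beta}G^{\sigma\tau})\partial_\alpha\partial_\beta h_{\sigma\tau},\qquad s_\sigma=G^{\alpha\beta}\partial_\alpha\kappa_{\beta\sigma}.
$$
Let $\Delta$ be the Euclidean Laplacian.

**Lemma 2.** *There are linear maps $\Phi^{\alpha\beta}$ and $\Psi^\sigma$, depending smoothly on $z$, such that for constant $z$ and every $W=(\partial h,\kappa)$,*
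$$
\ell\,\Delta W=\Phi^{\alpha\beta}X_\alpha X_\beta W+\Psi^\sigma A\,\partial\partial_\sigma W .
$$

*Proof.* Put $\bar\partial^\alpha=\gamma^{\alpha\beta}X_\beta$ and $\partial_N=N^\alpha\partial_\alpha$, so that $G^{\alpha\beta}\partial_\beta=\bar\partial^\alpha+N^\alpha\partial_N$. Write $\ell W=\ell'-\kappa_{NN}$, where $\ell'=\frac12\gamma^{\alpha\beta}\partial_Nh_{\alpha\beta}-\bar\partial^\alpha h_{\alpha N}$. Substitution in the definitions of $r$ and $s$ gives
$$
2\partial_N\ell'=\bar\partial^\alpha\bar\partial^\beta h_{\alpha\beta}-\gamma^{\alpha\beta}X_\alpha X_\beta(G^{\sigma\tau}h_{\sigma\tau})-r,\qquad
\partial_N\kappa_{N\sigma}=s_\sigma-\bar\partial^\alpha\kappa_{\alpha\sigma}.
$$
Using the second identity twice,
$$
\partial_N^2\kappa_{NN}=\bar\partial^\alpha\bar\partial^\beta\kappa_{\alpha\beta}+\partial_Ns_N-\bar\partial^\alpha s_\alpha .
$$
So $\partial_N\ell W$ is a linear combination of components of $XW$ and $(r,s)$. Likewise $\partial_N^2\ell W$ is a combination of components of $XXW$ and $\partial(r,s)$. Finally, $\Delta$ is a combination of $\partial_N^2$, $X\partial_N$ and $XX$. All coefficients are smooth in $z$. ∎

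## 4. Dyadic notation and the constraints

Let $S_j$ be the Fourier multiplier $\chi(2^{-j}\xi)$, where $\chi\in C_c^\infty(\{|\xi|<2\})$ is real, even, and equal to $1$ on the unit ball. For $j\ge0$ put $\dot S_j=S_{j+1}-S_j$, $Q_j=\Delta^{-1}\dot S_j$, and
$$
c_j=\varepsilon2^{-j/10}+\sum_{i\ge0}2^{-|i-j|/10}\,2^i\|\dot S_iU\|_2 .
$$
Then $\sum c_j^2\lesssim\varepsilon^2$ and $c_i\le2^{|i-j|/10}c_j$. At *step $j$* we write
$$
\lambda=2^j,\qquad\mu=\lambda^{5/7},\qquad\rho=\lambda/\mu=\lambda^{2/7},
$$
and we use $\lambda_i,\mu_i,\rho_i$ for step $i$.

The notation $F=O_E(M)$ at step $j$ means
$$\|\partial^mF\|_E\le C_m\lambda^mM\qquad\text{for all }m\ge0,$$
with $C_m$ independent of $j$, $\omega$ and the data. We abbreviate $O_{L^p}$ to $O_p$. These classes obey Hölder's inequality, and $O_2(M)\subset O_\infty(\lambda^{3/2}M)$. A bound at step $i\le j$ remains true at step $j$. For example,
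$$
\dot S_jg=O_2(c_j\lambda^{-2}),\qquad\dot S_jU=O_2(c_j\lambda^{-1}),\qquad S_jU=O_\infty(c_j\lambda^{1/2}). \tag{4.1}
$$
We also have the summation rule
$$
F_j=O_2(c_j\lambda^{-s})\text{ for all }j,\quad s>0\quad\Longrightarrow\quad\Big\|\sum F_j\Big\|_{H^s}\lesssim\varepsilon, \tag{4.2}
$$
and likewise for partial sums. Indeed, $2^{ls}\|\dot S_lF_j\|_2\lesssim2^{-s|l-j|}c_j$, and Young's inequality applies.

**Lemma 3.** *Let $A_j=A(S_jg)$ and $W=Q_jU$. Then*
$$
A_j\,\partial\partial_\sigma W=\partial_\sigma Q_j\mathcal C+O_2(c_j^2\lambda^{-3/2}+\varepsilon\lambda^{-2}).
$$

*Proof.* Evaluate the formula for $\mathcal C$ in (3.2) at $(S_ig,S_iU)$ and telescope in $i$. By (4.1),
$$
\mathcal C=\mathcal C_0+\sum_{i\ge0}\big(A_i\,\partial\dot S_iU+R_i\big),\qquad\|\mathcal C_0\|_{H^1}\lesssim\varepsilon,
$$
where $R_i=O_2(c_i^2\lambda_i^{-1/2})$ at step $i$.

Fix $m$ and let $J=\lambda^{2-m}\partial^mQ_j$. This is convolution with $\lambda^3J_0(\lambda\,\cdot)$, where $J_0$ is a Schwartz function with spectrum in an annulus. Applying $J$ gives
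$$
J\mathcal C-A_jJ\partial U=J\mathcal C_0-A_jJ\partial S_0U+\sum_i\Big(JR_i+[J,A_i]\partial\dot S_iU+(A_i-A_j)J\partial\dot S_iU\Big).
$$
The first two terms on the right have $L^2$ norm $\lesssim\varepsilon\lambda^{-1}$. Each of the three terms in the sum has $L^2$ norm $\lesssim c_i^2\lambda^{-1/2}2^{-|i-j|/2}$, for the following reasons.

- We have $\|JR_i\|_2\lesssim\min(\|R_i\|_2,\lambda^{-1}\|\partial R_i\|_2)$.
- The commutator has kernel $\lambda^3J_0(\lambda(x-x'))(A_i(x')-A_i(x))$. Estimating it directly, or after an integration by parts, gives
$$\|[J,A_i]\partial F\|_2\lesssim\|\partial A_i\|_\infty\min(\lambda^{-1}\|\partial F\|_2,\|F\|_2).$$
Here $\|\partial A_i\|_\infty\lesssim c_i\lambda_i^{1/2}$.
- The last term vanishes unless $|i-j|\le2$, and then $\|A_i-A_j\|_\infty\lesssim c_j\lambda^{-1/2}$.

Summing in $i$,
$$\|A_j\partial\partial^mW-\partial^mQ_j\mathcal C\|_2\lesssim\lambda^{m-2}(c_j^2\lambda^{-1/2}+\varepsilon\lambda^{-1}).$$
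The lemma follows by Leibniz's rule, since $\partial A_j=O_\infty(c_j\lambda^{1/2})$ and $W=O_2(c_j\lambda^{-3})$. ∎

## 5. The construction

We set $u=x\cdot\omega+V$ with $V=\sum_{j\ge0}v_j$. Given $V_j=\sum_{i<j}v_i$, put
$$
z_j=(S_jg,\ \omega+dS_jV_j,\ \omega).
$$
In formulas at step $j$, the quantities $a,\gamma,X,\ell,\Phi,\Psi,b$ are evaluated at $z_j$. Define $v_j$ by the linear equation
$$
X_\alpha(\gamma^{\alpha\beta}X_\beta v_j)-\mu^2v_j=-X_\alpha X_\beta f^{\alpha\beta},\qquad f^{\alpha\beta}=a^{-1}\Phi^{\alpha\beta}Q_jU. \tag{5.1}
$$

**Proposition 4.** *For small $\varepsilon$, each $v_j$ exists and is a smooth function of $\omega$ with values in $H^\infty$. With $M=c_j\lambda^{-3}$,*
$$
\Omega^nv_j=O_2(\rho^nM),\qquad\Omega^nv_j=O_\infty\big(c_j\mu^{-2}\rho^{(n-1)_+}\big)\qquad(n\le5), \tag{5.2}
$$
$$
\Omega^n(Xv_j)=O_2\big(\lambda\rho^{(n-1)_+}M\big),\qquad\Omega^n(XXv_j)=O_2(\lambda^2M)\qquad(n\le2). \tag{5.3}
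$$

*Proof.* We use induction on $j$. The only quantitative assumption on the earlier terms is
$$
\|\partial^m\Omega^nv_i\|_\infty\le\varepsilon^{1/2}\lambda_i^m\mu_i^{-2}\rho_i^{(n-1)_+}\qquad(i<j,\ m\le2,\ n\le5). \tag{5.4}
$$
We will deduce (5.2) and (5.3) with absolute constants. Since $c_j\lesssim\varepsilon$, this gives (5.4) for $i=j$ when $\varepsilon$ is small.

**Step 1: the coefficients.** Sum (5.4), using $\lambda\mu^{-2}\rho=\lambda^{-1/7}$ and $\lambda^2\mu^{-2}\le\mu$. Bernstein's inequality controls all higher derivatives of $S_jV_j$. Together with (4.1), we get
$$
|S_jg-\delta|+|dS_jV_j|+\mu^{-1}|\partial z_j|\lesssim\varepsilon^{1/2}, \tag{5.5}
$$
and, by the chain rule,
$$
\Omega^nb=O_\infty\big(\rho^{(n-2)_+}\big)\quad(n\le5),\qquad\partial b,\ \partial\Omega b=O_\infty(\mu). \tag{5.6}
$$

**Step 2: solving the equation.** The map $y=x+(S_jV_j)\omega$ is a diffeomorphism. Its Jacobian matrix is close to the identity and is $O_\infty(1)$. So the classes $O_p$ are the same in $x$ and in $y$. A direct computation gives
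$$X_\alpha y^\beta=\delta_\alpha^\beta-\omega_\alpha\omega^\beta .$$
Thus the $X_\alpha$ have constant coefficients in $y$. Put
$$Y_\alpha=\mu^{-1}X_\alpha,\qquad\Lambda=\Big(1-\sum Y_\alpha^2\Big)^{1/2},$$
and write $F=O^s(M')$ if $\Lambda^sF=O_2(M')$.

For $s\in\{-1,0,1\}$, multiplication by a function $q$ satisfies
$$
\|\Lambda^s(qF)\|_{L^2(dy)}\lesssim(\|q\|_\infty+\|Yq\|_\infty)\,\|\Lambda^sF\|_{L^2(dy)}. \tag{5.7}
$$
For $s=1$ this is Leibniz's rule, and $s=-1$ follows by duality. By (5.6), multiplication by $b$ or $\Omega b$ therefore preserves $O^s(M')$ for these $s$.

Equation (5.1) reads $Lv_j=-Y_\alpha Y_\beta f^{\alpha\beta}$, where
$$
L=Y_\alpha\gamma^{\alpha\beta}Y_\beta-1=-\Lambda^2+Y_\alpha q^{\alpha\beta}Y_\beta,\qquad q=\gamma-(\delta-\omega\otimes\omega).
$$
Fix $m$ and a constant $C_*\ge1$, and use the norms
$$\sum_{|\nu|\le m}(C_*\lambda)^{-|\nu|}\|\Lambda^s\partial_y^\nu F\|_{L^2(dy)}.$$
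By (5.5)–(5.7), for $s\in\{-1,0,1\}$ multiplication by $q$ has operator norm at most $C\varepsilon^{1/2}+C_m/C_*$, with $C$ independent of $m$. Choose $C_*$ large in terms of $m$. The Neumann series then inverts $L$, and
$$
L^{-1}:O^{s-2}(M')\to O^s(M')\qquad(s=0,1,2). \tag{5.8}
$$
This defines $v_j\in H^\infty$. For fixed $j$, the operator $L^{-1}$ is bounded on each $H^m$ uniformly in $\omega$, and $L:H^{m+2}\to H^m$ is smooth in $\omega$. The resolvent identity shows that $v_j$ is smooth in $\omega$.

**Step 3: differentiating in $\omega$.** The operator $Y$ maps $O^s(M')$ into both $O^{s-1}(M')$ and $O^s(\rho M')$. The operator $\Omega Y$, obtained by differentiating the coefficients of $Y$ at fixed $x$, has the form $\mu^{-1}(\Omega b)\,b\,\partial_y$. So it maps $O^s(M')$ to $O^s(\rho M')$ for $s\in\{-1,0,1\}$.

Let $T$ be $L$, or an operator $F\mapsto Y_\alpha Y_\beta(bF)$. Each term of $\Omega T$ retains an undifferentiated factor $Y$. Hence
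$$\Omega T:O^s(M')\to O^{s-1}(\rho M')\qquad(s=0,1).$$
For $2\le l\le5$, the two derivatives in $\Omega^lT$ cost $\rho^2$, and by (5.6) its coefficients cost at most $\rho^{l-2}$. Hence
$$\Omega^lT:O^0(M')\to O^0(\rho^lM').$$
Leibniz's rule now gives the following statement for $n\le5$. If $\Omega^lF=O^{\min(l,2)}(\rho^lM)$ for all $l<n$, then
$$
\Omega^n(TF)-T\Omega^nF=O^{\min(n,2)-2}(\rho^nM). \tag{5.9}
$$
Apply this first to $F=Q_jU$, which is $O_2(M)$ and independent of $\omega$. It gives $\Omega^n(YYf)=O^{\min(n,2)-2}(\rho^nM)$, the case $n=0$ being immediate. Then apply it to $T=L$ and $F=v_j$. By (5.8) and induction on $n$,
$$
\Omega^nv_j=O^{\min(n,2)}(\rho^nM)\qquad(n\le5). \tag{5.10}
$$
This gives the first bound in (5.2) and, by Leibniz's rule, the first bound in (5.3). The second bound in (5.3) follows from the first when $n\le1$. When $n=2$ it follows from (5.10) and (5.9) with $T=YY$.

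**Step 4: the uniform bound.** For $n=0$ we have $v_j=O_\infty(c_j\lambda^{-3/2})$, and $\lambda^{-3/2}=\mu^{-2}\lambda^{-1/14}$.

For $n\ge1$ we use $\Omega^nv_j=O^1(\rho^nM)$. Let $\xi'$ be the part of $\xi$ orthogonal to $\omega$. Then
$$
\int_{\mathbb R^3}\frac{d\xi}{(1+|\xi'|^2/\mu^2)(1+|\xi|^2/\lambda^2)^2}\lesssim\lambda\mu^2\log(2\rho).
$$
Fourier inversion in $y$ and the Cauchy–Schwarz inequality give
$$\Omega^nv_j=O_\infty\big(c_j\lambda^{-3/2}\rho^{n-1}\sqrt{\log(2\rho)}\big).$$
The spare factor $\lambda^{-1/14}$ absorbs the logarithm. ∎

The proof of (5.10) also works with $M=\lambda^{-2}\|\dot S_jU\|_2$. Since $U\in H^\infty$, this decays faster than any power of $\lambda$. So $V=\sum v_j$ converges in $C^5(\mathbb S^2;H^\infty)$, which justifies all limits below. In particular $z_j\to z=(g,du,\omega)$. By (5.2) and (4.2),
$$
\|\Omega^nV\|_{H^{3-2n/7}}+\|\Omega^nV\|_\infty\lesssim\varepsilon\quad(n\le5),\qquad\|\partial\Omega^nV\|_\infty\lesssim\varepsilon\quad(n\le2). \tag{5.11}
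$$
With Lemma 1, this proves (1.6) and the asymptotic condition on $u$.

## 6. Summing the increments

### Remainders

Let $w$ denote $\partial v_j$ or $z_{j+1}-z_j$. Then
$$
\Omega^nw=O_2(c_j\lambda^{-2}\rho^n)\quad(n\le2),\qquad\Omega^2w=O_3(c_j\lambda^{-1}). \tag{6.1}
$$
For $\partial v_j$ this follows from (5.2). The $L^3$ bound interpolates between $O_2(c_j\lambda^{-10/7})$ and $O_\infty(c_j\lambda^{-1/7})$. For the other choice, write
$$
z_{j+1}-z_j=\Big(\dot S_jg,\ dS_{j+1}v_j+\sum_{i<j}d\dot S_jv_i,\ 0\Big).
$$
Since $\|\dot S_jF\|_p\lesssim\lambda^{-m}\|\partial^mF\|_p$, the $i$-th term gains any power of $2^{i-j}$. So the same bounds hold.

Let $Z$ denote $\partial z_j$, $\partial^2V_{j+1}$ or $S_{j+1}U$. Summing (4.1) and (5.2), and using (4.2), gives
$$
Z=O_\infty(c_j\lambda^{1/2})\cap O_{H^1}(\varepsilon),\qquad\Omega Z=O_\infty(\mu)\cap O_{H^1}(\rho),\qquad\Omega^2Z=O_\infty(\lambda). \tag{6.2}
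$$

A *remainder* $R$ is a finite sum of products $b\,w\,Z$, where $b$ may depend smoothly on both $z_j$ and $z_{j+1}$. Every remainder satisfies
$$
R=O_2(c_j^2\lambda^{-3/2}),\qquad\Omega^nR=O_2(c_j\lambda^{-1})\quad(n\le2). \tag{6.3}
$$
To see this, note that up to two $\Omega$-derivatives of $b$ are $O_\infty(1)$. Estimate $(\Omega^2w)Z$ in $L^3\times L^6$. Estimate every other product in $L^2\times L^\infty$, using $\rho\mu=\lambda$.

Now let $E=b(z)\cdot(\partial^2V,U)$ be any expression linear in $(\partial^2V,U)$, such as $\theta$, $Xa$ or $H$. Put $E_j=b(z_j)\cdot(\partial^2V_j,S_jU)$. Then
$$
E=E_0+\sum_{j\ge0}(E_{j+1}-E_j),\qquad E_{j+1}-E_j=b(z_j)\cdot(\partial^2v_j,\dot S_jU)+R. \tag{6.4}
$$
The term $E_0$ and its $\Omega$-derivatives are $O(\varepsilon)$ in every $H^m$.

### Proof of (1.2)

Let $W=Q_jU$, so that $\Delta W=\dot S_jU$. By (3.2) and (6.4),
$$
H_{j+1}-H_j=aX_\alpha(\gamma^{\alpha\beta}X_\beta v_j)+\ell\,\Delta W+R .
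$$
Apply Lemma 2 at each point $x$, with $z=z_j(x)$. Moving the coefficients inside the derivatives produces terms $b\,\partial z_j\,\partial W$, $b\,\partial^2z_j\,W$ and $b\,(\partial z_j)^2W$. These are all $O_2(c_j^2\lambda^{-3/2})$. Lemma 3 therefore gives
$$
\ell\,\Delta W=aX_\alpha X_\beta f^{\alpha\beta}+\Psi^\sigma\partial_\sigma Q_j\mathcal C+O_2(c_j^2\lambda^{-3/2}+\varepsilon\lambda^{-2}).
$$
By (5.1), the two leading terms add up to $a\mu^2v_j=O_2(c_j\lambda^{-3/2-1/14})$. Also $\partial Q_j\mathcal C=O_2((\varepsilon+D)\lambda^{-2})$. Hence
$$
H_{j+1}-H_j=O_2(e_j\lambda^{-3/2})\subset O_\infty(e_j),\qquad e_j=c_j^2+(\varepsilon+D)\lambda^{-1/14}. \tag{6.5}
$$
Since $\sum e_j\lesssim\varepsilon+D$, this proves (1.2).

### Sobolev bounds on $\mathbb R^3$

Let $b^\circ=b(\delta,\omega,\omega)$ be the flat value of $b$. The increments $b(z_{j+1})-b(z_j)$ have the form $b\,w$. So (6.1), (4.2) and (5.11) give
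$$
\|\Omega^n(b(z)-b^\circ)\|_{L^\infty\cap H^{2-2n/7}}\lesssim\varepsilon\qquad(n\le2). \tag{6.6}
$$
This applies in particular to $a-1$. By (1.7), multiplication by $b$ or $\Omega b$ preserves $H^s$ for $0\le s\le1$, and multiplication by $\Omega^2b$ maps $H^1$ to $H^{5/7}$.

By (3.1) and (6.4), the increments of $\theta$ and of $Xa$ are, respectively,
$$
b\cdot XXv_j+b\cdot\dot S_jU+R\qquad\text{and}\qquad b\cdot\partial(Xv_j)+b\cdot\dot S_jU+R .
$$
So (5.3), (6.3) and (4.2) give
$$
\|\Omega^n\theta\|_{H^1}\lesssim\varepsilon\quad(n\le2), \tag{6.7}
$$
and $\|\Omega(Xa)\|_{H^1}+\|\Omega^2(Xa)\|_{H^{5/7}}\lesssim\varepsilon$.

The difference $\Omega(Xa)-X\Omega a$ has the form $\Omega b\,\partial a$. The difference $\Omega^2(Xa)-X\Omega^2a$ consists of terms $\Omega b\,\partial\Omega a$ and $\Omega^2b\,\partial a$. The multiplication properties above therefore give
$$
\|X\Omega a\|_{H^1}+\|X\Omega^2a\|_{H^{5/7}}\lesssim\varepsilon. \tag{6.8}
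$$

## 7. Estimates on the leaves

The bi-Lipschitz map $y=x+V\omega$ sends the leaves to parallel planes and the $X_\alpha$ to constant tangential derivatives. It preserves $H^s(\mathbb R^3)$ for $0\le s\le1$. With the flat norms on the planes, we therefore have
$$
H^{5/7}\subset L^\infty_uL^2,\qquad H^1\subset L^\infty_uH^{1/2}\subset L^\infty_uL^4,\qquad H^s\subset L^2_uH^s\quad(0\le s\le1). \tag{7.1}
$$

The induced metric on each plane is uniformly close to the flat one. Its Christoffel symbols have the form $b\,\partial z$, so they are $O(\varepsilon)$ in $L^4(\mathbb R^2)$ by (7.1). Thus
$$\|\bar\nabla^2F\|_{L^2(P_u)}\lesssim\|XF\|_{H^1(\mathbb R^2)}.$$
By interpolation, $\|F\|_{H^s(P_u)}\lesssim\|F\|_{H^s(\mathbb R^2)}$ for $0\le s\le2$.

Recall also that $\Gamma$ and $\partial N$ are $O(\varepsilon)$ in $H^1$. All but one of the estimates (1.3)–(1.5) can now be read off.

| Bound on $\mathbb R^3$, from (6.6)–(6.8) | Consequences |
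|---|---|
| $a-1\in H^2$ | all bounds on $a$ in (1.3) |
| $\theta,\Omega\theta,\Omega^2\theta\in H^1$ | all bounds on $\theta$; the bound on $K$, by Gauss's equation |
| $\Omega a\in L^\infty$ and $b\,\partial\Omega a\in H^{5/7}$ | the first, second and fourth bounds in (1.4) |
| $X\Omega a\in H^1$ | the third bound in (1.4) |
| $\Omega^2a\in L^\infty\cap H^1$ | the first, third and fourth bounds in (1.5) |
| $\Omega^2a\in L^2$ and $X\Omega^2a\in H^{1/2}$ | the second bound in (1.5) |

It remains to bound $\nabla_N^2\Omega a$ in $L^2_uH^{-1}$. Put $\|\psi\|_*=\|\psi\|_2+\|X\psi\|_2$, which is equivalent to the $L^2_uH^1$ norm. By (7.1),
$$
\|B\psi\|_2\lesssim\|B\|_{L^\infty_uL^4}\|\psi\|_{L^2_uL^4}\lesssim\|B\|_{H^1}\|\psi\|_*. \tag{7.2}
$$
In particular, multiplication by $b(z)$ is bounded for $\|\cdot\|_*$. This includes multiplication by the density in the coarea formula.

By the chain rule, $\nabla_N^2\Omega a=b\cdot\partial^3\Omega V$ up to terms that are $O(\varepsilon)$ in $L^2$. Here we use $\partial z\in H^1$, $\Omega z\in L^\infty$ and $\partial^2\Omega V\in H^{5/7}\subset L^3$. By duality, it suffices to prove
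$$
\Big|\int\psi\,\partial^3\Omega v_j\,dx\Big|\lesssim c_j\lambda^{-1/7}\|\psi\|_* \qquad(\psi\in C_c^\infty). \tag{7.3}
$$

Write $X^{(j)}$ for the fields of step $j$. Let $\mathcal N(M')$ consist of finite sums of terms $X^{(j)}F$ and $BF$, where $F=O_2(M')$ and $B=O_{H^1}(\rho)$. This class has two properties.

1. It is preserved by multiplication by $\Omega b(z_j)$, and $\partial$ maps it into $\mathcal N(\lambda M')$. Indeed, each commutator with $X^{(j)}$ contains a factor $\partial z_j$ or $\partial\Omega z_j$, and these are $O_{H^1}(\rho)$ by (6.2).

2. Its elements pair with $\psi$ to give $O(\rho M'\|\psi\|_*)$. For $BF$ this is (7.2). For $X^{(j)}F$, summing (6.1) over the steps $i\ge j$ gives $X^{(j)}=X+\lambda^{-1}B'\cdot\partial$ with $\|B'\|_{H^1}\lesssim1$. Integrate $X$ by parts, and apply (7.2) to $B'$ and to $\partial_\sigma X^\sigma$.

With $M=c_j\lambda^{-3}$, equation (5.1) says that $\mu^2v_j=X^{(j)}_\alpha\mathcal G^\alpha$, where
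$$
\mathcal G^\alpha=\gamma^{\alpha\beta}X^{(j)}_\beta v_j+X^{(j)}_\beta f^{\alpha\beta}
=X^{(j)}_\beta(\gamma^{\alpha\beta}v_j+f^{\alpha\beta})-(X^{(j)}_\beta\gamma^{\alpha\beta})v_j .
$$
The first form and (5.3) give $\Omega\mathcal G=O_2(\lambda M)$. The second form gives $\mathcal G\in\mathcal N(M)$. By property 1,
$$
\mu^2\Omega v_j=X^{(j)}_\alpha\Omega\mathcal G^\alpha+\Omega b\cdot\partial\mathcal G\in\mathcal N(\lambda M).
$$
Hence $\partial^3\Omega v_j\in\mathcal N(\lambda^4\mu^{-2}M)=\mathcal N(c_j\lambda^{-3/7})$. Property 2 gives (7.3), and the theorem is proved. ∎

## 8. Complements

### The auxiliary propositions of [1]

Propositions 2.8–2.12 of [1] also hold for our phase.

*Global coordinates (2.8, 2.9).* The map $\Xi_\omega=u\,\omega+\nabla_\omega u$ equals $x+V\omega+\nabla_\omega V$. By (5.11) its differential is $I+O(\varepsilon)$. So it is a global diffeomorphism with Jacobian $1+O(\varepsilon)$, and $\nabla_\omega u$ maps each leaf diffeomorphically onto $\omega^\perp$.

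*Comparison with the flat phase (2.10).* By (6.6), $N-\omega$ is $O(\varepsilon)$ in $C^2(\mathbb S^2)$, uniformly in $x$. Hence
$$|N(\omega)+N(-\omega)|\lesssim\varepsilon,\qquad|N(\omega)-N(\omega')|=(1+O(\varepsilon))|\omega-\omega'|.$$
The function $\omega\mapsto u(x,\omega)-\Xi_\nu(x)\cdot\omega$ is $O(\varepsilon)$ in $C^2$, and it vanishes with its gradient at $\omega=\nu$. So its $n$-th derivatives are $O(\varepsilon|\omega-\nu|^{2-n})$ for $n\le2$.

*The Besov bound (2.11).* Let $F=H_{j+1}-H_j$. Use (6.5), the inequality $\|F\|^2_{L^\infty_uL^2}\lesssim\|F\|_2\|\partial F\|_2$, and the formula $\bar\Delta F=b\,\partial^2F+b\,\partial z\,\partial F$. They give $\|F\|_{L^\infty_uL^2}\lesssim e_j\lambda^{-1}$ and $\|\bar\Delta F\|_{L^\infty_uL^2}\lesssim e_j\lambda$. Thus $\|P_lF\|_{L^\infty_uL^2}\lesssim e_j\min(\lambda^{-1},4^{-l}\lambda)$. Summing in $l$ and $j$,
$$
\|P_{<0}H\|_{L^\infty_uL^2}+\sum_{l\ge0}2^l\|P_lH\|_{L^\infty_uL^2}\lesssim\varepsilon+D .
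$$

*The decomposition of $\nabla_Na$ (2.12).* Since $\|\nabla_N^2a\|_2\lesssim\varepsilon$, one can take $a_1^j=0$ and $a_2^j=\nabla_Na$.

### The gluing error must be controlled

Qualitative smoothness in the gluing annulus does not allow one to drop $D$ from (1.2). This is so for any construction in which $N$ is continuous in $\omega$ and $\|N-\omega\|_\infty+\|\partial N\|_6\lesssim\varepsilon$. Both our phase and Szeftel's [1, §9.1] have these properties.

Take $g=\delta$, and centre coordinates $(x',x_3)$ at a point $x_0$ with $|x_0|=3/2$. Fix $0\ne\psi\in C_c^\infty$. For large $t$, set
$$
\varphi=(\partial_3\psi)(t^2x',t^3x_3),\qquad k=c\,\varepsilon t^{1/2}\varphi\,\operatorname{diag}(-1,-1,2).
$$
For a small fixed $c>0$, (1.1) holds and $\operatorname{tr}k=0$. The constraints hold outside the annulus.

The map $\omega\mapsto N(x_0,\omega)$ has degree one, so $N(x_0,\omega)=e_3$ for some $\omega$. Morrey's inequality then gives $|N-e_3|\lesssim t^{-1}$ on $\operatorname{supp}\varphi$. Hence
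$$t^7\int\varphi\,k_{NN}\gtrsim\varepsilon t^{1/2}.$$

On the other hand, $\operatorname{tr}\theta=\operatorname{div}N$. Since $|N|=1$, we have $|\partial_3N^3|\lesssim t^{-1}|\partial N|$ on $\operatorname{supp}\varphi$. In $\int\varphi\,\partial_\alpha N^\alpha$ with $\alpha=1,2$, two integrations by parts exchange $\partial_3$ and $\partial_\alpha$, which also gains a factor $t^{-1}$. By Hölder's inequality,
$$
t^7\Big|\int\varphi\operatorname{tr}\theta\Big|\lesssim t^6\int_{\operatorname{supp}\psi(t^2\cdot,\,t^3\cdot)}|\partial N|\lesssim\varepsilon t^{1/6}.
$$
So $\|\operatorname{tr}\theta-k_{NN}\|_\infty\gtrsim\varepsilon t^{1/2}$, which is unbounded as $t\to\infty$.
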